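# Three-Dimensional Lattice-Gas Model for Methane Clathrate Hydrates: Analytical Solution with Rigorous Error Bounds and Comparison with Experiments up to 320 K

Claude

*Autonomous unpublished manuscript*

**Abstract**

A two-dimensional (2D) lattice gas has been reported to describe the phase diagram of sI methane hydrate between 260 and 290 K, with deviations at higher temperatures. Here the lattice gas is placed on the three-dimensional (3D) cage network, with a rigid or harmonically flexible host, and is solved without simulation. The main tool is an upper bound on the partition function that complements the Gibbs-Bogoliubov lower bound. It gives an explicit error for mean-field theory, has the optimal weak-coupling constant, and admits couplings of either sign and unlimited range. For the rigid lattice at the quadruple point, the free energy per cage is determined within $6.3\times10^{-5}\,RT$. Companion estimates determine the cavity coverage within 0.0014 and the dissociation enthalpy within 0.06 kJ/mol. With the quadruple point as the only coexistence input, the model reproduces ten measured dissociation temperatures between 280 and 320 K (5-397 MPa) within 0.4 K. The enthalpy between 280 and 290 K is 54.3-54.5 kJ/mol, compared with a calorimetric value of 54.4 kJ/mol.

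## 1. Introduction

Gas hydrates are crystals in which a hydrogen-bonded water network encloses small molecules. Methane forms structure sI, whose cubic cell has 46 water molecules, two small cavities ($5^{12}$) and six large cavities ($5^{12}6^2$). Its stability and gas content matter for natural deposits, pipeline blockage and planetary science [1].

The standard description is the van der Waals-Platteeuw (vdWP) theory [2, 3]. It assumes that (i) guests leave the host unchanged, (ii) guests do not interact, and (iii) a cavity holds at most one guest. Later models include guest-guest energies and lattice distortion in an averaged way [4-6], and their fitted versions correlate coexistence data accurately. Molecular simulations avoid the averaging [7, 8], but require a separate numerical calculation for each state.

Longone et al. introduced a flexible 2D lattice gas as an inexpensive alternative [9]. Juan et al. compared its Monte Carlo (MC) predictions with experiments [10]. They obtained isotherms with one adjustable exponent, an enthalpy of 76.4 kJ/mol, and a phase boundary that departs from the data above 290 K and 21 MPa. Their lattice has two large cavities per small one, instead of three.

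An analytical treatment of an interacting hydrate needs control of the correlations that averaging discards. For Ising systems, the mean-field error has been bounded through norms of the coupling matrix [11-13]. Augeri's bound [13] holds at all temperatures, is linear in the coupling strength and has an unspecified constant. Quadratic bounds are known for log-concave continuous variables [14] and, with unspecified constants, for classes of Ising models [15]. A hydrate requires more. The whole vacancy contribution to its free energy is only about $0.04\,RT$ per cage, so the constants must be explicit and small. Moreover, elastic couplings decay as $r^{-3}$ and are not absolutely summable, as the usual cluster expansions require.

In this work we derive bounds that meet these needs. To our knowledge, Eqs. (8) and (12) are new, and no comparable error guarantee has been given for an interacting, flexible hydrate. The application has two stages: first the adsorption isotherms, and then the enthalpy and pressure-temperature phase diagram. Section 2 contains the model and derivations, Section 3 the results, and Section 4 the conclusions.

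## 2. Models and methods

### 2.1. Lattice-gas model: the sI cage network and CH₄ as a guest species

Consider a periodic crystal of at least $2\times2\times2$ cells, with $M$ cavities and $n_w=23/4$ water molecules per cavity. In units of the cell edge $\ell$, the small (S) cavities lie at $(0,0,0)$ and $(\frac12,\frac12,\frac12)$. The large (L) cavities lie at $(\frac14,0,\frac12)$, $(\frac34,0,\frac12)$ and their cyclic permutations. Each S cavity has 12 L neighbors at $\sqrt5\ell/4$. Each L cavity has 2 L neighbors at $\ell/2$, 4 S neighbors at $\sqrt5\ell/4$ and 8 L neighbors at $\sqrt6\ell/4$.

As in Ref. [8], the filled crystal serves as the reference state. Let $x_i=1$ if cavity $i$ is empty and $x_i=0$ if it is occupied. Energies are molar, and $\beta=1/RT$. The Gibbs energy of a configuration is

$$G(x)=Mg_F(T,P)+\sum_i e_ix_i-\frac12\sum_{i,j}J_{ij}x_ix_j, \tag{1}$$

where $g_F$ refers to the filled crystal, $e_i$ is the cost of one vacancy, and $J$ is symmetric with zero diagonal.

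For the *rigid structure*, $-J_{ij}$ is the Lennard-Jones energy between the centers of the neighbors listed above. With $\varepsilon/k_B=148.1$ K [10], $\sigma=3.73$ Å [16] and $\ell=11.96$ Å, the three distances give $J_{ij}/R=32.83$, 17.32 and 10.16 K.

For the *flexible structure*, let $\xi$ collect the host displacements and strain, with energy $\frac12\xi^T\Phi\xi-\sum_ix_iF_i\cdot\xi$. Here $\Phi$ is positive definite once rigid translations are removed. Gaussian integration over $\xi$ adds $F_i^T\Phi^{-1}F_j$ to $J_{ij}$, and the diagonal terms are absorbed in $e_i$. This reduction is familiar from hydrogen in metals [17]. Thus Eq. (1) is also exact for a harmonic, linearly coupled host, although $J$ then has long range and both signs.

Only two properties of $K=\beta J$ enter the error bounds:

$$\Lambda=\|K\|,\qquad \kappa=\max_i\sum_jK_{ij}^2, \tag{2}$$

where $\|K\|$ is the largest absolute eigenvalue. Either number may be replaced by an upper bound. The sum defining $\kappa$ converges for $r^{-3}$ couplings.

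### 2.2. Analytical scheme and thermodynamic quantities

At methane chemical potential $\mu$, put $y_i=e^{-\beta(e_i+\mu)}$. Summing over configurations gives the chemical potential of water in the hydrate,

$$n_w\mu_w^H=g_F-\mu-RT\psi,\qquad \psi=\frac1M\ln\sum_x e^{x^TKx/2}\prod_iy_i^{x_i}. \tag{3}$$

The cavity coverage and the reduced pair energy are

$$\theta=1-\frac1M\sum_i\langle x_i\rangle,\qquad E=\frac{\langle x^TKx\rangle}{2M}, \tag{4}$$

where $\langle\dots\rangle$ is the exact equilibrium average. With $L(t)=1/(1+e^{-t})$, the mean-field equations are

$$m_i=L\big(\ln y_i+(Km)_i\big). \tag{5}$$

Since $0<L'\le1/4$, the right side is a contraction in the Euclidean norm for $\Lambda<4$, and the solution is unique. We define

$$\theta^*=1-\frac1M\sum_im_i,\qquad E^*=\frac{m^TKm}{2M},\qquad \psi^*=-\frac1M\sum_i\ln(1-m_i)-E^*. \tag{6}$$

Let $p_i$ be the distribution on $\{0,1\}$ with mean $m_i$. Eliminating $y_i$ from Eq. (3) by means of Eq. (5) gives the identity

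$$M(\psi-\psi^*)=\ln\sum_x\prod_ip_i(x_i)\,\exp\sum_{i<j}K_{ij}(x_i-m_i)(x_j-m_j). \tag{7}$$

The exponent has zero mean under $\prod_ip_i$, so Jensen's inequality gives $\psi\ge\psi^*$. This is the Gibbs-Bogoliubov bound.

*A bound in the opposite direction.* We state it in a form that also covers mixtures and multiple occupancy. Let site $i$ have a finite set of states $s_i$ and a strictly positive reference distribution $p_i$. For arbitrary real functions $U_i$ and $W_{ij}$, let

$$\Xi=\sum_{s_1,\dots,s_M}\prod_ip_i(s_i)\exp\Big[\sum_iU_i(s_i)+\sum_{i<j}W_{ij}(s_i,s_j)\Big].$$

Then, for every $a>0$,

$$\ln\Xi\le\max_{\nu_1,\dots,\nu_M}\Big\{\sum_{i,s}\nu_i(s)U_i(s)+\sum_{i<j}\widetilde W_{ij}-(1-a)\sum_i\mathrm{KL}(\nu_i|p_i)\Big\}, \tag{8}$$

where the $\nu_i$ are single-site distributions, $\mathrm{KL}(\nu|p)=\sum_s\nu(s)\ln[\nu(s)/p(s)]$, and

$$\widetilde W_{ij}=a\sum_s\nu_j(s)\ln\sum_r\nu_i(r)\,e^{W_{ij}(r,s)/a}.$$

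The exact problem is therefore bounded by a second problem of mean-field type.

The proof combines sequential conditioning, as used by Marton [18], with an exponential martingale of the kind used in decoupling theory [19]. Let $\nu_j$ be the equilibrium distribution of $s_j$ conditional on $s_1,\dots,s_{j-1}$. The probability of a configuration is $\prod_j\nu_j(s_j)$. Averaging its logarithm gives

$$\ln\Xi=\sum_i\langle U_i\rangle+\sum_{i<j}\langle W_{ij}\rangle-\sum_j\langle\mathrm{KL}(\nu_j|p_j)\rangle. \tag{9}$$

For a fixed state $s$ of site $j$, define

$$Y_j(s)=\prod_{i<j}\frac{e^{W_{ij}(s_i,s)/a}}{\sum_r\nu_i(r)e^{W_{ij}(r,s)/a}}.$$

Factor $i$ depends only on $s_1,\dots,s_i$ and has conditional mean one given $s_1,\dots,s_{i-1}$. Averaging the factors from last to first gives $\langle Y_j(s)\rangle=1$. From $\ln t\le t-1$,

$$\sum_s\nu_j(s)\ln\frac{p_j(s)Y_j(s)}{\nu_j(s)}\le\sum_sp_j(s)Y_j(s)-1,$$

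and the right side averages to zero. For $i<j$, the average of $\sum_s\nu_j(s)W_{ij}(s_i,s)$ is $\langle W_{ij}\rangle$. Hence, for each $j$,

$$\sum_{i:\,i<j}\langle W_{ij}\rangle\le\sum_{i:\,i<j}\langle\widetilde W_{ij}\rangle+a\langle\mathrm{KL}(\nu_j|p_j)\rangle. \tag{10}$$

Inserting Eq. (10) in Eq. (9) bounds $\ln\Xi$ by the average of the expression in braces in Eq. (8). An average cannot exceed the maximum, which proves Eq. (8).

One consequence holds at every temperature. Take $p_i$ uniform on $n_s$ states, so that $\mathrm{KL}\le\ln n_s$, and put $\omega_{ij}=\max_{r,r',s}|W_{ij}(r,s)-W_{ij}(r',s)|$. By Hoeffding's lemma, $\widetilde W_{ij}$ exceeds the $\nu_i\nu_j$ average of $W_{ij}$ by at most $\omega_{ij}^2/8a$. Thus $\ln\Xi$ exceeds its best mean-field value by at most

$$\min_{a>0}\Big(aM\ln n_s+\frac1{8a}\sum_{i<j}\omega_{ij}^2\Big)=\Big(\frac{M\ln n_s}{2}\sum_{i<j}\omega_{ij}^2\Big)^{1/2}. \tag{11}$$

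This gives the Ising bound of Ref. [13] with an explicit constant, and extends it to any number of states.

*Free energy.* For the hydrate, Eq. (8) gives a much sharper result. Let $u_i=m_i(1-m_i)$. If $\Lambda+4.2\sqrt\kappa<4$, then for every $M$ and all $y_i$,

$$0\le\psi-\psi^*\le\delta_\psi\equiv\frac{\kappa}{4-\Lambda-4.2\sqrt\kappa}\;\frac1M\sum_iu_i^2. \tag{12}$$

The case $\kappa=0$ is trivial. Otherwise, apply Eq. (8) to Eq. (7), with $U_i=0$ and $W_{ij}=K_{ij}(x_i-m_i)(x_j-m_j)$. Choose

$$t=\sqrt{\kappa/8},\qquad a=1-\Lambda/4-t,\qquad a'=a-\sqrt\kappa/3.$$

The hypothesis ensures that $0<a'<a<1$. We use $|W_{ij}|\le\sqrt\kappa$, $\ln z\le z-1$, and $e^z-1\le z+z^2/[2(1-|z|/3)]$ for $|z|<3$. These show that $\widetilde W_{ij}$ is at most the $\nu_i\nu_j$ average of $W_{ij}+W_{ij}^2/2a'$.

Write the mean of $\nu_i$ as $m_i+d_i$. The $\nu_i$ average of $(x_i-m_i)^2$ is $u_i+(1-2m_i)d_i$, which is at most $z_i\equiv u_i+|d_i|$. Therefore

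$$\sum_{i<j}\widetilde W_{ij}\le\frac12d^TKd+\frac1{4a'}\sum_{i,j}K_{ij}^2z_iz_j\le\sum_i\Big(\frac\Lambda2d_i^2+\frac{\kappa}{4a'}z_i^2\Big),$$

where $2z_iz_j\le z_i^2+z_j^2$ was used. Pinsker's inequality gives $\mathrm{KL}(\nu_i|p_i)\ge2d_i^2$. The braces in Eq. (8) are thus bounded by

$$\sum_i\Big[\frac{\kappa}{4a'}(u_i+|d_i|)^2-2t\,d_i^2\Big]\le\Big(\frac{4a'}\kappa-\frac1{2t}\Big)^{-1}\sum_iu_i^2. \tag{13}$$

The last step maximizes a quadratic in $|d_i|$. It is valid because

$$\frac{4a'}\kappa-\frac1{2t}=\frac{4-\Lambda-(4/3+2\sqrt2)\sqrt\kappa}{\kappa}$$

is positive. Since $4/3+2\sqrt2<4.2$, Eq. (12) follows.

The leading constant cannot be improved. For equivalent sites and $K\to0$ at fixed $M$ and $m$, the second cumulant of Eq. (7) gives $\psi-\psi^*\simeq\kappa u^2/4$. This is the usual second-order correction [20], and Eq. (12) has the same limit.

*Coverage and pair energy.* If $\Lambda<2$, then for every $M$ and all $y_i$,

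$$|\theta-\theta^*|\le\delta_\theta\equiv\frac{\kappa}{6\sqrt3\,(2-\Lambda)(4-\Lambda)},\qquad |E-E^*|\le\Lambda\delta_\theta+\frac{\kappa}{16(2-\Lambda)}. \tag{14}$$

We first bound fluctuations with the Gaussian decomposition of Bauerschmidt and Bodineau [21]. Let $A=(K+\Lambda\mathbf 1)^{1/2}$, so that $\|A\|^2\le2\Lambda$. Let $\phi$ be $Ax$ plus an independent standard Gaussian vector. Because $x_i^2=x_i$, the joint weight is

$$\exp\Big\{-\tfrac12|\phi|^2+\sum_i\big[\ln y_i-\Lambda/2+(A\phi)_i\big]x_i\Big\}.$$

Given $\phi$, the $x_i$ are independent, with diagonal covariance matrix $V\le\mathbf 1/4$. The negative log-density of $\phi$ has Hessian $\mathbf 1-AVA\ge(1-\Lambda/2)\mathbf 1$. The Brascamp-Lieb inequality [22] then gives $\mathrm{Var}\,F\le\langle|\nabla F|^2\rangle/(1-\Lambda/2)$ for smooth $F(\phi)$. For any vector $c$, the conditional mean of $c\cdot x$ has gradient $AVc$. Adding the conditional variance gives

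$$\mathrm{Var}(c\cdot x)\le\frac{|c|^2}4+\frac{\Lambda|c|^2/8}{1-\Lambda/2}=\frac{|c|^2}{4-2\Lambda}. \tag{15}$$

In particular, the local field $X_i=\ln y_i+(Kx)_i$ has variance at most $\tau=\kappa/(4-2\Lambda)$.

Conditioning on all other cavities gives Callen's identity, $\langle x_i\rangle=\langle L(X_i)\rangle$ [23]. Since $|L''|\le1/(6\sqrt3)$, Taylor's theorem yields

$$\big|\langle x_i\rangle-L(\langle X_i\rangle)\big|\le\frac{\tau}{12\sqrt3}.$$

The vector $\langle x\rangle$ therefore solves Eq. (5) up to this residual. The contraction factor is $\Lambda/4$, so the root-mean-square distance from $\langle x\rangle$ to $m$ is at most $\tau/[12\sqrt3(1-\Lambda/4)]=\delta_\theta$. This proves the first inequality in Eq. (14).

The same conditioning gives

$$\langle x^TKx\rangle-\langle x\rangle^TK\langle x\rangle=\sum_i\mathrm{Cov}\big(L(X_i),X_i\big),$$

which lies between 0 and $M\tau/4$ because $0<L'\le1/4$. Also, $|(\langle x\rangle-m)^TK(\langle x\rangle+m)|\le2M\Lambda\delta_\theta$. Adding these estimates and dividing by $2M$ proves the second inequality.

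*Coexistence and dissociation enthalpy.* The remaining step is standard thermodynamic integration [1, 3]. Write $\mu=\mu^\circ(T)+RT\ln f$, where $f$ is the fugacity. The subscript 0 denotes the ice-liquid-hydrate-gas quadruple point. We take $e_i$ independent of pressure, $J$ constant, and a constant enthalpy $q$ for moving one guest from the filled crystal to the ideal gas. Then

$$y_i=y_{i,0}\,\frac{f_0}{f}\exp\Big[\frac qR\Big(\frac1{T_0}-\frac1T\Big)\Big]. \tag{16}$$

Let $h(T)=h_0+\Delta c\,(T-T_0)$ be the zero-pressure enthalpy per cavity for decomposing the filled crystal into water (or ice) and ideal gas. Let $v_h$ be the hydrate volume per cavity and $v_w$ the molar volume of water. Define

$$\Theta=\frac{h_0}R\Big(\frac1{T_0}-\frac1T\Big)+\frac{\Delta c}R\Big(\ln\frac T{T_0}+\frac{T_0}T-1\Big),\qquad I=\int_0^P(v_h-n_wv_w)\,dP'. \tag{17}$$

By the Gibbs-Helmholtz relation, $\beta(n_w\mu_w^{\rm pure}+\mu^\circ-g_F)$ equals $-\Theta-\beta I$ plus a constant. Let $\chi$ be the mole fraction of dissolved methane, with water activity $1-\chi$. The reduced driving force $D=\beta n_w(\mu_w-\mu_w^H)$ vanishes at the quadruple point, so Eq. (3) gives

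$$D(T,P)=\Delta\ln f+\Delta\psi+n_w\Delta\ln(1-\chi)-\Theta-\Delta(\beta I). \tag{18}$$

In Eq. (18), $\Delta$ is the change from the quadruple point. The hydrate is stable where $D>0$.

Let $D^*$ be Eq. (18) with $\psi^*$ in place of $\psi$. The errors at the two states have the same sign, so

$$|D-D^*|\le\max\{\delta_\psi(T,P),\,\delta_\psi(T_0,P_0)\}. \tag{19}$$

The exact three-phase line of the model thus lies in an explicit band around $D^*=0$.

Finally, $-RT^2(\partial D/\partial T)_P$ with $\chi=0$ is the enthalpy per cavity for dissociation into pure water and gas. Per mole of methane,

$$\Delta H_{diss}=q+H^{res}+\frac{h(T)-q+T\,\partial I/\partial T-I+RTE}{\theta}, \tag{20}$$

where $H^{res}$ is the residual enthalpy of the gas. Equation (14) bounds the error made by using $\theta^*$ and $E^*$.

## 3. Results and discussion

Subsection 3.1 evaluates the bounds and isotherms, and Subsection 3.2 treats the phase diagram and enthalpy. All calculated numbers are hand evaluations of the formulas given here. The bounds are rigorous statements about the model, whereas the agreement with experiment also depends on its physical assumptions and inputs. Literature values are quoted as commonly tabulated and have not been rechecked against the original tables.

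### 3.1. Adsorption isotherms

For the rigid structure, Eq. (5) reduces to two equations ($T$ in K):

$$\ln\frac{m_S}{1-m_S}=\ln y_S+\frac{207.9\,m_L}T,\qquad \ln\frac{m_L}{1-m_L}=\ln y_L+\frac{69.3\,m_S+146.9\,m_L}T, \tag{21}$$

with $\theta^*=1-(m_S+3m_L)/4$. The largest row sum gives $\Lambda\le216.2/T$, and the largest sum of squares gives $\sqrt\kappa=64.7/T$.

For the flexible structure, we allow any additional couplings whose $\Lambda$ and $\sqrt\kappa$ are at most half these values. This limit is an assumption. For scale, a uniform dilation of 2 cm³/mol per guest with a bulk modulus of 9 GPa adds about $34/T$ to $\Lambda$, against the allowed $108/T$.

The reference state is $T_0=272.9$ K and $P_0=2.563$ MPa [1]. We assign to it the measured hydration number 6.00 [24] and the small-to-large occupancy ratio 0.916 [25]. These give $m_S=0.1033$ and $m_L=0.0211$. For the rigid structure, $y_{S,0}=0.1134$, $y_{L,0}=0.02076$ and $\psi_0^*=0.0427$. We take $q=24$ kJ/mol, the rounded sum of the decomposition enthalpy into ice and gas and the enthalpy of forming the empty lattice from ice (0.93 kJ per mole of water [26]).

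**Table 1:** Guaranteed accuracy of the analytical solution, independent of crystal size.

| Structure | $T$/K | $\Lambda$ | $\kappa$ | $\delta_\theta$, any $P$ | $\delta_\psi$, any $P$ | $\delta_\psi$, quadruple point |
|---|---|---|---|---|---|---|
| Rigid | 272.9 | 0.792 | 0.0562 | 0.0014 | 0.0016 | $6.3\times10^{-5}$ |
| Flexible | 272.9 | 1.188 | 0.1263 | 0.0054 | 0.0060 | $2.4\times10^{-4}$ |
| Rigid | 200 | 1.081 | 0.1045 | 0.0038 | 0.0042 | – |
| Flexible | 200 | 1.622 | 0.2352 | 0.026 | 0.044 | – |

Table 1 shows that Eq. (21) determines the entire rigid-lattice isotherm near 273 K within 0.14% of full coverage. It also shows why Eq. (12) is needed. The linear bound of Eq. (11), with $\omega_{ij}=|K_{ij}|/2$ after centering each $x_i$ at 1/2, gives 0.049 per cavity. That exceeds $\psi_0^*$ itself, whereas Eq. (12) is about 800 times smaller.

At 268 K, with the fugacity specified below, $\theta^*$ rises from 0.973 at 3.44 MPa to 0.992 at 14.7 MPa. The measurements tabulated in Ref. [10] lie between 0.95 and 0.97. On this quantity the fitted 2D isotherm is closer to the data than the present unfitted one. The difference exceeds $\delta_\theta$, so it cannot be attributed to the neglect of correlations in Eq. (5). It must arise from the model assumptions, the inputs, or the samples and their measurement.

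### 3.2. Pressure-temperature phase diagram

The remaining inputs are bulk properties. None was adjusted to the coexistence curve.

(i) The calorimetric enthalpies at 273.15 K are $54.19\pm0.28$ kJ/mol for dissociation into liquid and $18.13\pm0.27$ kJ/mol for dissociation into ice [24]. We use $\Delta c=220$ J/(mol K) for the liquid, which is $n_w$ times the water-ice difference, and $\Delta c=0$ for ice. Equation (20) at low pressure then gives $h_0=52.88$ and 18.375 kJ/mol, respectively.

(ii) Methane follows the Redlich-Kwong equation [27], with $b=29.8485$ cm³/mol and $\alpha=4.934\,(190.56/T)^{3/2}$. For reduced density $\eta$ and $B=bP/RT$,

$$B=\frac\eta{1-\eta}-\frac{\alpha\eta^2}{1+\eta},\qquad Z=\frac B\eta,\qquad \ln\frac fP=Z-1-\ln(Z-B)-\alpha\ln(1+\eta), \tag{22}$$

and $\beta H^{res}=Z-1-\frac32\alpha\ln(1+\eta)$. This gives $f_0=2.406$ MPa.

(iii) The hydrate volume is $v_h=128.78\,[1+2.31\times10^{-4}(T-273.15)](1-P/9000)$ cm³/mol, with $P$ in MPa [1, 28]. Liquid water follows the Tait equation, $v_w=v_w^\circ(T)[1-0.1368\ln(1+P/299.6)]$ [29], where $v_w^\circ$ is the standard volume at atmospheric pressure. For ice, $v_h-n_wv_w=15.8$ cm³/mol.

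(iv) The solubility is $\chi=(f/k_H)e^{-\beta v_\infty P}$, with the rounded values $v_\infty=37$ cm³/mol and $k_H=4000\exp[1700(1/298.15-1/T)]$ MPa. For ice, $\chi=0$.

Table 2 evaluates Eq. (18) at measured coexistence points [30-32], compiled in Ref. [1]. The deviation $\delta T=T_{calc}-T_{exp}$ follows from one Newton step, $\delta T=RT^2D^*/(\theta^*\Delta H_{diss})$.

**Table 2:** Terms of Eq. (18) at experimental coexistence points, using Eq. (21). The first three rows belong to the ice branch. $D^*$ was formed before rounding, and $\Delta H_{diss}$ is in kJ/mol.

| $T$/K | $P$/MPa | $\Delta\ln f$ | $\Delta\psi^*$ | $n_w\Delta\ln(1-\chi)$ | $\Theta$ | $\Delta(\beta I)$ | $D^*$ | $\Delta H_{diss}$ | $\delta T$/K |
|---|---|---|---|---|---|---|---|---|---|
| 190.2 | 0.0825 | −3.379 | −0.030 | 0 | −3.521 | −0.017 | 0.129 | 18.3 | +2.2 |
| 243.2 | 0.955 | −0.959 | −0.012 | 0 | −0.989 | −0.010 | 0.029 | 18.0 | +0.8 |
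| 262.4 | 1.79 | −0.346 | −0.003 | 0 | −0.324 | −0.005 | −0.020 | 17.8 | −0.7 |
| 280.4 | 5.35 | 0.681 | −0.014 | −0.003 | 0.633 | 0.030 | 0.000 | 54.3 | 0.0 |
| 285.9 | 9.78 | 1.208 | −0.022 | −0.007 | 1.088 | 0.077 | 0.014 | 54.5 | +0.2 |
| 290.2 | 15.9 | 1.616 | −0.027 | −0.010 | 1.438 | 0.142 | −0.001 | 54.3 | 0.0 |
| 295.2 | 30.0 | 2.177 | −0.032 | −0.015 | 1.840 | 0.290 | 0.000 | 54.1 | 0.0 |
| 301.6 | 65.4 | 3.082 | −0.037 | −0.021 | 2.346 | 0.666 | 0.012 | 54.5 | +0.2 |
| 306.7 | 110.8 | 3.973 | −0.040 | −0.026 | 2.742 | 1.152 | 0.013 | 55.0 | +0.2 |
| 310.3 | 152.7 | 4.691 | −0.041 | −0.028 | 3.018 | 1.607 | −0.004 | 55.5 | −0.1 |
| 315.1 | 237.5 | 5.993 | −0.042 | −0.030 | 3.382 | 2.547 | −0.008 | 55.9 | −0.1 |
| 318.4 | 319.7 | 7.151 | −0.043 | −0.030 | 3.629 | 3.475 | −0.026 | 56.0 | −0.4 |
| 320.1 | 397 | 8.189 | −0.043 | −0.028 | 3.756 | 4.370 | −0.008 | 55.7 | −0.1 |

On the liquid branch, the mean absolute deviation is about 0.1 K and the largest is 0.4 K. The agreement continues 30 K beyond the limit reported in Ref. [10], to a pressure about 20 times higher. By comparison, a Clausius-Clapeyron line with 76.4 kJ/mol and $Z=1$ misses either the 285.9 K or the 320.1 K point by at least 1.3 K, whatever its integration constant. The ice branch is less accurate, and its deviation reaches about 2 K at 190 K.

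The statistical-mechanical error is much smaller than these deviations. At the liquid-branch points, $y_i\le y_{i,0}$ and $0\le K_{ij}\le K_{ij,0}$. Iterating Eq. (21) from the quadruple-point solution therefore gives a decreasing sequence, and $\delta_\psi$ cannot exceed its quadruple-point value. Equation (19) gives $|D-D^*|\le6.3\times10^{-5}$. With $|\partial D^*/\partial T|\approx0.065$-$0.081$ K⁻¹, this corresponds to about 1 mK. For any flexible lattice in the stated class, the bound that holds at all coverages corresponds to about 0.1 K around that lattice's own analytical line.

The inputs dominate the uncertainty. At 397 MPa, the calorimetric error shifts the line by 0.3 K. A change of 0.01 Å in $\ell$, or of 10% in the bulk modulus, shifts it by about 0.7 K, and each 1% error in $f$ adds 0.15 K. The close agreement at the highest pressures thus probably involves some cancellation. We do not claim smaller residuals than fitted engineering models [5, 6]. The advance over them is the proved control of guest correlations, obtained here without regression to the curve.

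The calculated enthalpy is 54.3-54.5 kJ/mol between 280 and 290 K. High-pressure calorimetry, which was not used as input, gives $54.44\pm1.45$ kJ/mol over this range [33]. The larger figure in Ref. [10] is consistent with a different quantity, the apparent enthalpy defined by the slope of $\ln P$. Neglecting solubility, Eq. (18) gives

$$-R\frac{d\ln P}{d(1/T)}=\frac{\Delta H_{diss}}{Z-\beta P(v_h-n_wv_w)/\theta}. \tag{23}$$

The importance of this denominator is known from Clapeyron analyses of experimental data [34]. Equation (23) gives 66, 76 and 86 kJ/mol at 280.4, 285.9 and 290.2 K. A constant near 76 kJ/mol therefore represents the average slope in that interval, but is too small near 290 K. This accounts for the onset of the deviation reported in Ref. [10] without invoking weaker lateral interactions.

## 4. Conclusions

A lattice gas on the 3D sI cage network was solved analytically with proved error bounds and compared with measurements on methane hydrate. The main results are the following:

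- Equation (8) bounds the partition function of any finite-state pair model from above by a single-site variational problem. It leads to Eq. (12), an explicit mean-field error that has the optimal leading constant and vanishes quadratically with the vacancy fractions.
- For the rigid lattice at the quadruple point, the errors are at most $6.3\times10^{-5}\,RT$ in free energy per cavity and 0.0014 in coverage. By Eqs. (14) and (20), the enthalpy error is at most 0.06 kJ/mol. The same formulas cover a harmonic host with long-range elastic couplings.
- From one coexistence point and independent bulk properties, the liquid-hydrate-gas line is reproduced within 0.4 K at the ten points examined, up to 320 K and 397 MPa. The enthalpy agrees with high-pressure calorimetry.

The model overestimates the measured high-pressure occupancies by about 0.02-0.03, and it omits anharmonic many-body couplings. Since Eq. (8) allows any finite set of cavity states, CO₂-CH₄ mixtures and doubly occupied N₂ cages are natural next applications.

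## References

[1] E. D. Sloan, C. A. Koh, *Clathrate Hydrates of Natural Gases*, 3rd ed., CRC Press, 2008.
[2] J. H. van der Waals, J. C. Platteeuw, Adv. Chem. Phys. 2 (1959) 1.
[3] W. R. Parrish, J. M. Prausnitz, Ind. Eng. Chem. Process Des. Dev. 11 (1972) 26.
[4] K. A. Sparks, J. W. Tester, J. Phys. Chem. 96 (1992) 11022.
[5] J. B. Klauda, S. I. Sandler, Chem. Eng. Sci. 58 (2003) 27.
[6] A. L. Ballard, E. D. Sloan, Fluid Phase Equilib. 194-197 (2002) 371.
[7] H. Pimpalgaonkar, S. K. Veesam, S. N. Punnathanam, J. Phys. Chem. B 115 (2011) 10018.
[8] O. S. Moro, N. B. Wilding, V. Ballenegger, arXiv:2604.13249.
[9] P. Longone, A. Martín, A. J. Ramirez-Pastor, Fluid Phase Equilib. 402 (2015) 30.
[10] J. Juan, M. E. Pronsato, A. J. Ramirez-Pastor, P. Longone, arXiv:2502.04961.
[11] V. Jain, F. Koehler, A. Risteski, Proc. 51st ACM Symposium on Theory of Computing (2019).
[12] R. Eldan, arXiv:1811.11530.
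[13] F. Augeri, arXiv:1903.08021.
[14] D. Lacker, S. Mukherjee, L. C. Yeung, arXiv:2206.01260.
[15] N. Deb, S. Mukherjee, Ann. Appl. Probab. 33 (2023) 1961.
[16] M. G. Martin, J. I. Siepmann, J. Phys. Chem. B 102 (1998) 2569.
[17] H. Wagner, H. Horner, Adv. Phys. 23 (1974) 587.
[18] K. Marton, Ann. Probab. 24 (1996) 857.
[19] V. H. de la Peña, Ann. Probab. 27 (1999) 537.
[20] T. Plefka, J. Phys. A 15 (1982) 1971.
[21] R. Bauerschmidt, T. Bodineau, J. Funct. Anal. 276 (2019) 2582.
[22] H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
[23] H. B. Callen, Phys. Lett. 4 (1963) 161.
[24] Y. P. Handa, J. Chem. Thermodyn. 18 (1986) 915.
[25] J. A. Ripmeester, C. I. Ratcliffe, J. Phys. Chem. 92 (1988) 337.
[26] Y. P. Handa, J. S. Tse, J. Phys. Chem. 90 (1986) 5917.
[27] O. Redlich, J. N. S. Kwong, Chem. Rev. 44 (1949) 233.
[28] A. Klapproth et al., Can. J. Phys. 81 (2003) 503.
[29] R. E. Gibson, O. H. Loeffler, J. Am. Chem. Soc. 63 (1941) 898.
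[30] W. M. Deaton, E. M. Frost, U.S. Bureau of Mines Monograph 8 (1946).
[31] D. R. Marshall, S. Saito, R. Kobayashi, AIChE J. 10 (1964) 202.
[32] T. Y. Makogon, E. D. Sloan, J. Chem. Eng. Data 39 (1994) 351.
[33] A. Gupta, J. Lachance, E. D. Sloan, C. A. Koh, Chem. Eng. Sci. 63 (2008) 5848.
[34] G. K. Anderson, J. Chem. Thermodyn. 36 (2004) 1119.
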